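\documentclass[a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Ga}{\mathbf G_a}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}

\begin{document}
\title{A short proof of the classification of commutative unipotent group actions on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Devyatov's classification of the actions of a commutative
unipotent group on a flag variety with an open orbit, and of his classification of the related
nilpotent multiplications on irreducible representations. A short computation with a lowest weight
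vector shows that a nonzero multiplication can exist only if the highest and the lowest weight differ
by a root. Both classifications follow from this.
\end{abstract}

\section{Introduction}

Let $G$ be a simple complex algebraic group, let $P\subset G$ be a proper parabolic subgroup, and
put $m=\dim G/P$. We assume that $G=\Aut(G/P)^\circ$; every generalized flag variety is a product of
varieties of this kind \cite{dem}. We study the actions of $(\Ga)^m$ on $G/P$ that are
\textit{generically transitive}, that is, have an open orbit. The kernel of such an action is
finite, hence trivial, so the action is an embedding $(\Ga)^m\hookrightarrow G$. As in \cite{dev},
we identify the action with the image of this embedding. Thus the objects to be classified are the
conjugacy classes of closed subgroups $A\cong(\Ga)^m$ of $G$ with an open orbit on $G/P$.

The problem was solved for projective spaces by Hassett and Tschinkel \cite{ht} and for quadrics by
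Sharoiko \cite{sh}. Arzhantsev \cite{ar} determined when an action exists. The full classification
is due to Devyatov \cite{dev}, whose proof decomposes tensor products and examines the simple Lie
algebras type by type. Fu and Hwang \cite{fh} proved the uniqueness assertion for a larger class of
Fano manifolds, using minimal rational curves and the Cartan--Fubini extension theorem of Hwang and
Mok. Cheong \cite{ch} treated noncommutative unipotent radicals by means of Yamaguchi's theorem on
prolongations of graded Lie algebras. The proof below needs none of these tools. It uses textbook
structure theory, and the classification of root systems enters only through the list of highest
roots.

Let $P^-$ be a parabolic subgroup opposite to $P$, let $L=P\cap P^-$, and let $U$ and $U^-$ be the
unipotent radicals of $P$ and $P^-$. Given a bilinear multiplication $*$ on a vector space $V$, we
write $\mu_v$ for the operator $u\mapsto v*u$. Suppose that $V$ is a module over a reductive Lie
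algebra $\fl$. Following \cite{dev}, we call the multiplication \textit{$\fl$-compatible} if it is
commutative and associative, and each $\mu_v$ is nilpotent and is the action of an element of $\fl$.
The first step is Devyatov's reduction to such multiplications, which we prove in the following
form.

\begin{theorem}\label{red} (see Section \ref{sred})
If $G/P$ has a generically transitive $(\Ga)^m$-action, then $U$ is commutative. If $U$ is
commutative, then these actions up to $G$-conjugation are in bijection with the $\fl$-compatible
multiplications on $\fu^-$ up to $L$-conjugation.
\end{theorem}

The main point of the paper is the next statement. It replaces the case-by-case part of \cite{dev}.

\begin{proposition}\label{key} (see Section \ref{skey})
Let $V$ be a faithful irreducible module over a reductive Lie algebra $\fl$, with highest weight
$\lambda$ and lowest weight $\nu$. If $V$ has a nonzero $\fl$-compatible multiplication, then
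$\lambda-\nu$ is a root of $\fl$. If moreover $\fl$ is simple, then $\lambda-\nu$ is the highest root.
\end{proposition}

From it we derive Theorems 2 and 3 of \cite{dev}, independently of each other.

\begin{theorem}\label{mults} (see Section \ref{smults})
Let $V$ be an irreducible module over a simple Lie algebra $\fl$. Nonzero $\fl$-compatible
multiplications on $V$ exist precisely in the following cases.
\begin{enumerate}
\item The type of $\fl$ is $A_l$, and $V$ or $V^*$ is the tautological module. Here every
commutative associative multiplication with nilpotent operators $\mu_v$ is compatible.
\item The type of $\fl$ is $C_l$, $l\ge2$, and $V$ is the tautological module. Let $\omega$ be the
symplectic form, and fix a Lagrangian subspace $Z\subset V$. The formula $\omega(u*v,w)=c(u,v,w)$
gives a bijection between the symmetric trilinear forms $c$ on $V/Z$ up to $GL(V/Z)$ and the
compatible multiplications up to $Sp(V)$.
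\end{enumerate}
\end{theorem}

\begin{theorem}\label{acts} (see Section \ref{sacts})
Let $G$ be simple, $G=\Aut(G/P)^\circ$ and $m=\dim G/P$. Consider the generically transitive
$(\Ga)^m$-actions on $G/P$ up to $G$-conjugation.
\begin{enumerate}
\item If $G$ has type $A_l$ and $P$ is $P_1$ or $P_l$, they are in bijection with the isomorphism
classes of $m$-dimensional commutative associative algebras in which all operators $\mu_v$ are
nilpotent.
\item For every other pair $(G,P)$ there is exactly one action if $U$ is commutative, and there is
none if it is not.
\end{enumerate}
\end{theorem}

Several ingredients are borrowed, although we prove all of them. From \cite{dev} we take the passage
from subgroups to multiplications, the computation in type $C_l$, and the idea of choosing a
multiplication that is an eigenvector of a Borel subalgebra and evaluating it at a lowest weight
vector. The degree argument for the commutativity of $U$ is from \cite{ar}. Our way of moving a
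subgroup into $P^-$ also appears in \cite[Lemma 3.1]{dfl}; compare \cite[Section 2]{dl}. A compatible
multiplication is an element of the first prolongation of $\fl\subset\mathfrak{gl}(V)$, and our proof
of Proposition \ref{key} produces an operator of rank one in $\fl$. The relation between
prolongations, rank one operators and the algebras $\mathfrak{sl}(V)$ and $\mathfrak{sp}(V)$ is
classical \cite{kn,gqs}. For $V=\fu^-$, nilpotent operators of rank one are examined case by case in
\cite[Lemma 3.3]{dfl}. What we add is mainly Step 2 in Section \ref{skey}, together with the uniform
arguments in Step 3 of Section \ref{sred} and in Section \ref{sacts}.

\section{Preliminaries}\label{prelim}

All modules are finite dimensional over $\mathbb C$. Lie algebras of algebraic groups are denoted by
the corresponding German letters. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are
numbered as in \cite{bou}, and $P_i$ is the maximal parabolic subgroup attached to $\alpha_i$.

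Let $\fl=\fn^-\oplus\ft\oplus\fn$ be a triangular decomposition of a reductive Lie algebra, and let
$K$ be its Killing form. For each root $\beta$, the form $K$ pairs the root spaces $\fl_\beta$ and
$\fl_{-\beta}$ nondegenerately. For $x\in\fl_\beta$ and $y\in\fl_{-\beta}$ we have
$[x,y]=K(x,y)t_\beta$, where $t_\beta$ is a positive multiple of the coroot $\beta^\vee$
\cite[\S8]{hum}.

Let $V$ be an irreducible $\fl$-module with a lowest weight vector $w$ of weight $\nu$. Then $w$
generates $V$ under $\fn$, and $V=\mathbb Cw\oplus\fn V$. For a positive root $\beta$ put
$d_\beta=-\nu(t_\beta)$. Since $\fn^-w=0$, we have
\begin{equation}\label{sltwo}
yxw=K(x,y)\,d_\beta\,w\qquad(x\in\fl_\beta,\ y\in\fl_{-\beta}).
\end{equation}
By the representation theory of $\mathfrak{sl}_2$, we always have $d_\beta\ge0$, and $d_\beta>0$ if
$\fl_\beta w\ne0$.

The highest root $\theta$ of a simple Lie algebra is as follows \cite[Planches I--IX]{bou}, where
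$B_2$ is counted as $C_2$ and $D_3$ as $A_3$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{type} & A_l\ (l\ge1) & C_l\ (l\ge2) & \text{any other}\\ \hline
\theta & \varpi_1+\varpi_l & 2\varpi_1 & \text{a fundamental weight}
\end{array}
\end{equation}

Now return to $G$, $P$ and $L$. Choose a maximal torus $T\subseteq L$ and a Borel subgroup of $G$
lying between $T$ and $P$. This gives a triangular decomposition $\fl=\fn^-\oplus\ft\oplus\fn$.
Assign degree $0$ to the simple roots of $\fg$ that are roots of $\fl$, and degree $1$ to the other
simple roots. We obtain a grading $\fg=\bigoplus_k\fg(k)$ with
$$
\fu^-=\bigoplus_{k<0}\fg(k),\qquad \fl=\fg(0),\qquad \fu=\bigoplus_{k>0}\fg(k).
$$
Let $E\in\ft$ be the element that acts on $\fg(k)$ as multiplication by $k$. The Killing form
$K_{\fg}$ of $\fg$ identifies $\fg(1)$ with $\fg(-1)^*$. The groups $U$ and $U^-$ are isomorphic.
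The following lemma is well known.

\begin{lemma}\label{grading}
Suppose that $[\fg(-1),\fg(-1)]=0$. Then $\fu^-=\fg(-1)$ and $\fu=\fg(1)$. Moreover, $P=P_i$ for a
simple root $\alpha_i$ that has coefficient $1$ in the highest root $\theta$ of $\fg$. The
$\fl$-module $\fu^-$ is faithful and irreducible, with highest weight $-\alpha_i$ and lowest weight
$-\theta$.
\end{lemma}

\begin{proof}
The space $\fn^-\oplus\fg(-1)$ is a subalgebra containing every $\fg_{-\alpha_j}$, so it is the sum
of all negative root spaces. Hence $\fg(k)=0$ for $|k|\ge2$. In particular, $\theta$ has degree $1$.
As $\theta$ involves every simple root, exactly one simple root $\alpha_i$ has degree $1$, and its
coefficient in $\theta$ is $1$.

A vector of $\fg(-1)$ killed by $\fn^-$ is killed by $\fn^-\oplus\fg(-1)$, so it lies in
$\fg_{-\theta}$. Thus the completely reducible $L$-module $\fg(-1)$ is irreducible with lowest weight
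$-\theta$. Its highest weight is $-\alpha_i$, because every root of degree $1$ is $\ge\alpha_i$.
Finally, the kernel of the action of $\fl$ on $\fg(-1)$ also kills $\fg(1)\cong\fg(-1)^*$. It is
therefore a proper ideal of $\fg$, and so it is zero.
\end{proof}

\section{From $(\Ga)^m$-actions to multiplications}\label{sred}

\begin{proof}[Proof of Theorem \ref{red}]
Let $o\in G/P$ be the point with stabilizer $P$. Call a subgroup $A\cong(\Ga)^m$ \textit{standard}
if $A\subset P^-$ and the orbit $Ao$ is open.

\textit{Step 1. Standard subgroups and the commutativity of $U$.}
Let $A\cong(\Ga)^m$ have an open orbit. Since $P^-$ contains a Borel subgroup, we can conjugate $A$
into $P^-$. The open orbit of $A$ meets the open set $U^-o$, so a further conjugation by an element
of $U^-$ makes $A$ standard. Then $\fa\subset\fu^-\oplus\fl$ and $\fa\oplus\fp=\fg$. Hence $\fa$ is
the graph
$$
\fa_\varphi=\{v+\varphi(v)\mid v\in\fu^-\}
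$$
of a linear map $\varphi\colon\fu^-\to\fl$. For $u,v\in\fg(-1)$, the component of degree $-2$ of the
equation $[u+\varphi(u),v+\varphi(v)]=0$ reads $[u,v]=0$. By Lemma \ref{grading}, $U^-$ and $U$ are
commutative.

\textit{Step 2. Standard subgroups correspond to compatible multiplications.}
From now on let $U$ be commutative, so that Lemma \ref{grading} applies. A linear map
$\varphi\colon\fu^-\to\fl$ defines a multiplication $u*v=[\varphi(u),v]$ on $\fu^-$. As $\fu^-$ is
faithful, every multiplication whose operators $\mu_v$ come from $\fl$ arises from exactly one
$\varphi$. We have
$$
[u+\varphi(u),v+\varphi(v)]=(u*v-v*u)+[\varphi(u),\varphi(v)].
$$
So $\fa_\varphi$ is a commutative subalgebra if and only if $*$ is commutative and the operators
$\mu_v$ commute with each other. For a commutative multiplication the latter condition is
associativity, since $\mu_u\mu_vw=u*(w*v)$ and $\mu_v\mu_uw=(u*w)*v$.

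The operator $\ad(v+\varphi(v))$ on $\fg$ is block triangular with respect to the grading, with
diagonal part $\ad\varphi(v)$. So it is nilpotent if and only if $\ad\varphi(v)$ is. This in turn
holds if and only if $\mu_v$ is nilpotent: $\fg$ and $\fu^-$ are $L$-modules on which $\fl$ acts
faithfully, so both conditions say that the semisimple part of $\varphi(v)$ is zero.

Therefore $*$ is compatible if and only if $\fa_\varphi$ is a commutative subalgebra consisting of
nilpotent elements, that is, the Lie algebra of a subgroup isomorphic to $(\Ga)^m$. This subgroup is
standard, because $\fa_\varphi\subset\fp^-$ and $\fa_\varphi\oplus\fp=\fg$. We obtain an
$L$-equivariant bijection between compatible multiplications and standard subgroups.

\textit{Step 3. Conjugate standard subgroups are $L$-conjugate.}
Let $A$ and $A'=gAg^{-1}$ be standard, with maps $\varphi$ and $\varphi'$. Both $o$ and $go$ lie in
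the open orbit of $A'$. After multiplying $g$ on the left by an element of $A'$, we may thus assume
that $g\in P=LU$. After replacing $A'$ by an $L$-conjugate, we may assume that $g=\exp\xi$ with
$\xi\in\fg(1)$. The components of $(\Ad g)(v+\varphi(v))$ of degrees $-1$ and $0$ are $v$ and
$\varphi(v)+[\xi,v]$, so
$$
\varphi'(v)-\varphi(v)=[\xi,v]\qquad(v\in\fg(-1)).
$$
The nilpotent elements $\varphi(v)$ and $\varphi'(v)$ commute with $E$, so they are orthogonal to $E$
with respect to $K_{\fg}$. Hence $0=K_{\fg}(E,[\xi,v])=K_{\fg}(\xi,v)$ for all $v\in\fg(-1)$. Thus
$\xi=0$ and $A'=A$.
\end{proof}

\section{A necessary condition for $\fl$-compatible multiplications}\label{skey}

\begin{proof}[Proof of Proposition \ref{key}]
We regard $\fl$ as a subalgebra of $\mathfrak{gl}(V)$. Let $w\in V$ be a lowest weight vector.

\textit{Step 1. Choice of an $\fn$-invariant multiplication.}
The operators $\mu_v$ of the given multiplication form a commutative subalgebra of $\fl$. After a
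conjugation they lie in the Borel subalgebra $\ft\oplus\fn$, and then, being nilpotent, they lie in
$\fn$. So the vector space $M$ of all linear maps $\varphi\colon V\to\fn$ such that
\begin{equation}\label{sym}
\varphi(u)v=\varphi(v)u\qquad(u,v\in V)
\end{equation}
is nonzero. Associativity will not be needed again.

The algebra $\ft\oplus\fn$ acts on $M$ by $(x\cdot\varphi)(v)=[x,\varphi(v)]-\varphi(xv)$. Indeed,
this map takes values in $\fn$, and
$(x\cdot\varphi)(u)v=x\varphi(u)v-\varphi(u)xv-\varphi(v)xu$ is symmetric in $u$ and $v$. By Lie's
theorem there is a common eigenvector $\varphi\ne0$ in $M$. It is a weight vector for $\ft$, and it is
killed by $\fn=[\ft,\fn]$:
\begin{equation}\label{equiv}
\varphi(xv)=[x,\varphi(v)]\qquad(x\in\fn,\ v\in V).
\end{equation}
Put $b=\varphi(w)$. Since $w$ generates $V$ under $\fn$, equation \eqref{equiv} shows that $b\ne0$.
Thus $b$ is a weight vector in $\fn$, so $b\in\fl_\gamma$ for a positive root $\gamma$.

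\textit{Step 2. The element $b$ commutes with $\fn$.}
Otherwise there are a positive root $\alpha$ and an element $a\in\fl_\alpha$ with $c=[a,b]\ne0$. Then
$\alpha+\gamma$ is a positive root. By \eqref{equiv}, $c=\varphi(aw)$. In particular $aw\ne0$, so
$d_\alpha>0$. By \eqref{sym},
$$
cw=\varphi(aw)w=\varphi(w)aw=baw.
$$
Choose $f\in\fl_{-\alpha-\gamma}$ with $K(f,c)=1$. Then $[f,b]\in\fl_{-\alpha}$ and
$K([f,b],a)=K(f,[b,a])=-1$. Also $faw=0$, because $\nu-\gamma$ is not a weight of $V$. Using
\eqref{sltwo} at both ends, we get
$$
d_{\alpha+\gamma}\,w=fcw=fbaw=[f,b]aw=-d_\alpha\,w.
$$
This is impossible, since $d_{\alpha+\gamma}\ge0$ and $d_\alpha>0$.

\textit{Step 3. The vector $bw$ is a highest weight vector.}
The space $\fn V$ is spanned by the vectors $x_1\cdots x_kw$ with $k\ge1$ and $x_j\in\fn$. So
\eqref{equiv} and Step 2 give $\varphi(\fn V)=0$. By \eqref{sym}, $bv=\varphi(v)w=0$ for all
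$v\in\fn V$. As $b\ne0$ and $V=\mathbb Cw\oplus\fn V$, it follows that $bw\ne0$. For $x\in\fn$ we
have $xbw=bxw=0$. Hence $bw$ is a highest weight vector, and $\lambda-\nu=\gamma$. If $\fl$ is
simple, then $[\fn,b]=0$ means that $\gamma$ is the highest root.
\end{proof}

\section{Description of $\fl$-compatible multiplications}\label{smults}

In this section we prove Theorem \ref{mults}. Let $\fl$ be simple, and let $V$ be an irreducible
module with a nonzero compatible multiplication. Then $V$ is nontrivial, hence faithful. By
Proposition \ref{key}, the highest root is the sum of the two nonzero dominant weights $\lambda$ and
$-\nu$. By \eqref{table}, either $\fl$ has type $A_l$ and $\lambda\in\{\varpi_1,\varpi_l\}$, or $\fl$
has type $C_l$ and $\lambda=\varpi_1$. It remains to describe the multiplications in these two cases.

\subsection{Type $A_l$}

Here $\fl$ acts as $\mathfrak{sl}(V)$, which contains all nilpotent operators. So every commutative
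associative multiplication with nilpotent $\mu_v$ is compatible. For a nonzero example, choose a basis
$(e_j)$ of $V$, put $e_1*e_1=e_2$, and let all other products of basis vectors vanish.

\subsection{Type $C_l$}

Here $\fl=\mathfrak{sp}(V)$. The formula $c(u,v,w)=\omega(u*v,w)$ identifies multiplications with
trilinear forms on $V$. Commutativity is the symmetry of $c$ in the first two arguments, and the
condition $\mu_u\in\mathfrak{sp}(V)$ is its symmetry in the last two. So let $c$ be symmetric. Let $X$
be the span of all products $u*v$. The kernel of $c$ is $X^\perp$, so $c$ is a form on $V/X^\perp$.

If $*$ is associative, then $\mu_u\mu_v=\mu_{u*v}$ is skew-adjoint with respect to $\omega$. It is
also self-adjoint, being a product of two commuting skew-adjoint operators. Hence $\mu_u\mu_v=0$.
Conversely, if $\mu_u\mu_v=0$ for all $u,v$, then $*$ is associative and each $\mu_v$ is nilpotent.
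Since $\omega(\mu_u\mu_vw,z)=-\omega(v*w,u*z)$, we conclude that $*$ is compatible if and only if $X$
is isotropic.

The form $c$ comes from $V/Z$ if and only if $X\subseteq Z$. Every isotropic subspace can be moved
into $Z$ by $Sp(V)$. So all symmetric forms on $V/Z$ give compatible multiplications, and every
$Sp(V)$-orbit of compatible multiplications contains one of them. The stabilizer $Q$ of $Z$ in $Sp(V)$
maps onto $GL(Z)$ and onto $GL(V/Z)$. It remains to show that two forms $c$ and $gc$ that come from
$V/Z$, where $g\in Sp(V)$, are $Q$-conjugate. Both $X$ and $gX$ lie in $Z$, so some $h\in Q$ agrees
with $g$ on $X$. Then $h^{-1}g$ acts trivially on $X$, and hence on $V/X^\perp\cong X^*$. Therefore
it fixes $c$, and $gc=hc$. This proves Theorem \ref{mults}.\qed

\section{Classification of $(\Ga)^m$-actions with an open orbit}\label{sacts}

In this section we prove Theorem \ref{acts}.

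\subsection{Projective spaces}

Let $G=PGL_{l+1}$ and let $P$ be $P_1$ or $P_l$, so that $m=l$. An automorphism of $G$ interchanges
the two cases, so take $P=P_1$. The group $U$ is commutative. The group $L$ consists of the classes of
the matrices $\mathrm{diag}(1,g)$ with $g\in GL_l$, and such a matrix acts on
$\fu^-\cong\mathbb C^l$ as $g$. Thus the compatible multiplications are all commutative associative
multiplications with nilpotent $\mu_v$, and two of them are $L$-conjugate if and only if they define
isomorphic algebras. Theorem \ref{red} now gives the first assertion.

\subsection{Other flag varieties}

If $U$ is not commutative, there are no actions by Theorem \ref{red}. Let $U$ be commutative. The
zero multiplication on $\fu^-$ is compatible, and it gives the action of $U^-$. By Theorem \ref{red},
it suffices to show that a nonzero compatible multiplication on $\fu^-$ exists only if $G$ has type
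$A_l$ and $P$ is $P_1$ or $P_l$.

Suppose that there is one, and let $\theta$ be the highest root of $\fg$. By Lemma \ref{grading} and
Proposition \ref{key}, $P=P_i$ and $\theta-\alpha_i$ is a root. Neither $\theta+\alpha_i$ nor
$2\theta-\alpha_i$ is a root, since both are higher than $\theta$. So the $\theta$-string through
$\alpha_i$ consists of $\alpha_i-\theta$ and $\alpha_i$, and $\langle\alpha_i,\theta^\vee\rangle=1$.

The coefficient of $\alpha_i$ in $\theta$ is $1$, whereas $\langle\theta,\theta^\vee\rangle=2$. Hence
$\langle\alpha_j,\theta^\vee\rangle\ne0$ for some $j\ne i$. Thus $\theta$ is orthogonal to neither
$\alpha_i$ nor $\alpha_j$, so its expansion in fundamental weights involves both $\varpi_i$ and
$\varpi_j$. By \eqref{table}, $G$ has type $A_l$ and $i\in\{1,l\}$. This proves
Theorem \ref{acts}.\qed

\end{document}
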